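\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Spr}{\mathrm{Spr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title{Formal fields have right-angled group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a field containing a primitive $p$th root of unity has formal mod $p$ Galois cochains if and only if the completed group algebra of its maximal pro-$p$ Galois group is a retract of that of a right-angled group. No finiteness hypothesis is needed. Formal fields satisfy a Hasse principle for the Brauer group, and in the absence of tame valuations formality is equivalent to real projectivity.
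\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number and let $F$ be a field containing a primitive $p$th root of unity. Throughout the paper $G$ is the Galois group of the maximal pro-$p$ extension of $F$. By the norm residue theorem \cite{Vo}, the algebra $H^*(G,\F_p)$ is quadratic, and inflation identifies it with the cohomology of the absolute Galois group.

\begin{defn}
We call $F$ \emph{formal} (at $p$) if the differential graded algebra $C^*(G,\F_p)$ of continuous cochains is joined to its cohomology by a chain of quasi-isomorphisms of differential graded algebras.
\end{defn}

Hopkins and Wickelgren asked whether every field of characteristic different from two is formal at $2$ \cite[Question 1.4]{HW}. There are now both examples and counterexamples, and our goal is to characterise the formal fields. The answer involves the following groups.

\begin{defn}\label{def:ra}
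Let $X$ be a profinite space with a base point $*$. Let $X=X^+\sqcup X^-$ be a partition into open subsets with $*\in X^+$, where $X^-$ is empty if $p$ is odd. Let
\[
E^+\subseteq X^+\times X^+\quad\text{and}\quad E^-\subseteq X^-\times(X^-\cup\{*\})
\]
be closed subsets. The quotient of the free pro-$p$ group on $X$ by the relations
\[
*=1,\qquad xy=yx\ \text{ for }(x,y)\in E^+,\qquad x^2=y^2\ \text{ for }(x,y)\in E^-
\]
is called a \emph{right-angled} pro-$p$ group.
\end{defn}

For odd $p$ these are the right-angled Artin groups of profinite graphs. For $p=2$ they also include $\Z/2$ and the \emph{Klein bottle group} $\gen{t,t'\mid t^2=t'^2}\cong\Z_2\rtimes\Z_2$. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
The following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] the field $F$ is formal,
\item[$(ii)$] the algebra $\F_p[[G]]$ is isomorphic to the completed quadratic dual of $H^*(G,\F_p)$,
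\item[$(iii)$] the algebra $\F_p[[G]]$ is a retract of $\F_p[[W]]$ for a right-angled pro-$p$ group $W$.
\end{enumerate}
If they hold, then $H^*(G,\F_p)$ is a retract of $H^*(W,\F_p)$.
\end{thm}

\begin{rem}
For $p=2$ the theorem applies to every field in the question of Hopkins and Wickelgren. The implication $(ii)\Rightarrow(i)$ was known under the assumption that $H^*(G,\F_p)$ is Koszul \cite[\S6]{Po}. The retraction in $(iii)$ is one of profinite algebras. We do not know whether $G$ itself must be a retract of a right-angled group.
\end{rem}

The substance of the theorem is the implication $(ii)\Rightarrow(iii)$. A grading of $\F_p[[G]]$ has an Euler derivation, which can be read as a $1$-cocycle of $G$ with values in measures on $G$. Integrating against the cup square of this cocycle reproduces every conjugation-invariant $2$-cocycle up to a coboundary. But such cocycles are symmetric, whereas cup squares are antisymmetric. This leads to our main technical result.

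\begin{thm}\label{thm:detect}
Assume that $F$ is formal. Then every non-zero class in $H^2(G,\F_p)$ has non-zero restriction to a closed subgroup isomorphic to $\Z_p^2$ or, when $p=2$, to $\Z_2^2$, $\Z/2$ or the Klein bottle group.
\end{thm}

We refer to these subgroups as \emph{test subgroups}. They come from orderings and valuations, so Theorem \ref{thm:detect} is a Hasse principle. We identify $H^2(G,\F_p)$ with $\Br(F)[p]$. We call a class \emph{unramified} at a valuation if its restriction to a decomposition group in $G$ is inflated from the quotient by the inertia group.

\begin{thm}\label{thm:hasse}
Assume that $F$ is formal.
\begin{enumerate}
\item[$(i)$] A class in $\Br(F)[p]$ is zero if it splits at all orderings and is unramified at all valuations of residue characteristic different from $p$.
\item[$(ii)$] If $p=2$, then $F$ has the strong approximation property: every open and closed set of orderings is the set on which some element of $F^\times$ is positive.
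\end{enumerate}
\end{thm}

P\'al and Quick proved in \cite{PQ} that real projective groups are formal. We obtain a converse. Call a valuation \emph{tame} if its residue characteristic is not $p$ and its value group is not $p$-divisible. Note that for odd $p$ the real projective pro-$p$ groups are the free ones.

\begin{thm}\label{thm:converse}
Assume one of the following:
\begin{enumerate}
\item[$(a)$] $G$ has no closed subgroup isomorphic to $\Z_p^2$,
\item[$(b)$] $F$ has no tame valuation,
\item[$(c)$] $F$ is an algebraic extension, possibly infinite, of a global or a local field,
\item[$(d)$] $p=2$ and $F$ is Pythagorean.
\end{enumerate}
Then $F$ is formal if and only if $G$ is real projective.
\end{thm}

Let us place these results among earlier ones. Non-formal fields were found by Positselski \cite[\S6]{Po}, by Harpaz and Wittenberg \cite[Example A.15]{GMT} and by Merkurjev and Scavia \cite{MS}. Number fields are studied in \cite{PQ3}. The closest work is \cite{PQ2}, where P\'al and Quick compare $\F_p[[G]]$ with its quadratic model and compute the exact order of formality of every pro-$p$ group of elementary type. Together with Pstr\k{a}gowski's proof of the Elementary Type Conjecture \cite{Ps}, this settles the case when $F^\times/F^{\times p}$ is finite. Our results concern the general case. It cannot be reduced to the finite one by passing to subgroups: for instance, the finitely generated subgroups of a Demushkin group of infinite rank are free. We use \cite{Ps} only to control subgroups with at most four generators.

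The translation of derivations of a group algebra into cocycles for the conjugation action is classical, see for example \cite{SW}. The use of the Euler derivation as a witness of formality is familiar in characteristic zero, see for example \cite{Lu}.

\subsection*{Contents}
In Section \ref{sec:small} we collect facts about small subgroups of $G$. In Section \ref{sec:quad} we relate formality to gradings and show that right-angled groups have Koszul cohomology. In Section \ref{sec:euler} we introduce the Euler cocycle and prove that test subgroups detect $H^2$. In Section \ref{sec:local} we locate the support of the Euler cocycle on each test subgroup. Section \ref{sec:proof} contains the proofs of the theorems above.

\section{Small subgroups of maximal pro-$p$ Galois groups}\label{sec:small}

\begin{notn}
Subgroups are closed and maps are continuous. We write $\gen{\dots}$ for the closed subgroup generated by a set, $Z(-)$ for centralisers in $G$, and $\Phi(-)$ for Frattini subgroups. Let $\theta\colon G\to\Z_p^\times$ be the cyclotomic character. An element $g$ is \emph{odd} if $p=2$ and $\theta(g)\equiv-1\bmod4$, and \emph{even} otherwise. The even elements form a subgroup $U$, and $\theta(U)$ is torsion-free.
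\end{notn}

Every subgroup of $G$ is the maximal pro-$p$ Galois group of its fixed field. Hence \cite[Theorem 1.3]{Ps}, which confirms a conjecture of Efrat, gives the following.

\begin{thm}[Pstr\k{a}gowski]\label{thm:etc}
Let $H\subseteq G$ be finitely generated. Then one of the following holds:
\begin{enumerate}
\item[$(1)$] $H$ is trivial, or $H\cong\Z_p$, or $H\cong\Z/2$ and $\theta(H)=\{\pm1\}$,
\item[$(2)$] $(H,\theta)$ is isomorphic to the maximal pro-$p$ Galois group of a finite extension of $\Q_p(\mu_p)$ with its cyclotomic character,
\item[$(3)$] $H$ is the free pro-$p$ product of two non-trivial subgroups,
\item[$(4)$] $H=T\rtimes H_0$, where $T\cong\Z_p$, $\theta(T)=1$, and $H_0$ acts on $T$ through $\theta$. \qed
\end{enumerate}
\end{thm}

The factors in $(3)$ and the group $H_0$ in $(4)$ have smaller rank than $H$. In case $(2)$ the rank is at least three, $\theta(H)$ is infinite, and the kernel of $\theta$ on $H$ is free.

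We need two facts about case $(3)$. First, if a non-trivial element of $H$ lies in a conjugate of a factor, then this conjugate is unique and contains the centraliser of the element in $H$ \cite[Theorem 9.1.12]{RZ}. In particular $H$ has trivial centre. Second, by the Kurosh theorem \cite{HR}, a finitely generated subgroup of $H$ with non-trivial centre is procyclic or lies in a conjugate of a factor.

\begin{lemma}\label{lem:centre}
Let $H\subseteq G$ be generated by two elements and have non-trivial centre. Then $H$ is procyclic, or $H\cong\Z_p^2$ and $\theta(H)=1$, or $H$ is a Klein bottle group and $\theta(t)=\theta(t')=-1$.
\end{lemma}

\begin{proof}
If $H$ is not procyclic, then we are in case $(4)$ with $H_0$ procyclic and non-trivial. If $\theta$ were injective on $H_0$, the centre would be trivial. So $H_0\cong\Z_p$ and $\theta(H_0)\subseteq\{\pm1\}$.
\end{proof}

\begin{lemma}\label{lem:odd}
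If $x$ is odd, then $Z(x)=\gen{x}$. If $b$ is even and $b\notin\Phi(G)$, then $Z(b)\subseteq U$.
\end{lemma}

\begin{proof}
If $y$ commutes with an odd element $x$, then $\gen{x,y}$ is procyclic by Lemma \ref{lem:centre}. It is generated by $x$, because $x\notin\Phi(G)$. If moreover $y$ is even, then $y\in\gen{x^2}\subseteq\Phi(G)$.
\end{proof}

\begin{prop}\label{prop:centraliser}
Let $B\subseteq U$ be isomorphic to $\Z_p^2$, and let $b,b'\in B$ be linearly independent. If $x\in U$ commutes with $b$ and $y\in U$ commutes with $b'$, then $x$ or $y$ centralises $B$.
\end{prop}

\begin{proof}
We use induction on the rank of a finitely generated subgroup $H\subseteq U$ containing $B$, $x$ and $y$. Since $\theta(B)=1$, cases $(1)$ and $(2)$ do not occur. In case $(3)$ one conjugate of a factor contains $B$, hence also $x$ and $y$, and induction applies.

In case $(4)$ let $\pi\colon H\to H_0$ be the projection. The group $\gen{x,b}$ is procyclic or isomorphic to $\Z_p^2$. In both cases $\theta(x)=1$, as $\theta(b)=1$ and $\theta(U)$ is torsion-free. Likewise $\theta(y)=1$. So all our elements lie in the direct product $T\times(H_0\cap\ker\theta)$, and commutation can be tested after applying $\pi$. If $\pi$ is injective on $B$, we conclude by induction. Otherwise $\pi(B)=\gen{h}$ is procyclic, since $U$ is torsion-free, and by symmetry we may assume $\pi(b)\neq1$. Then $\pi(b)$ is central in $\gen{\pi(x),h}$, so this group is abelian by Lemma \ref{lem:centre}.
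\end{proof}

In the rest of this section $p=2$. Let $\alpha\in H^2(G,\F_2)$ vanish on all test subgroups, and let $\widetilde G\to G$ be the corresponding central extension. Then $\alpha$ also vanishes on procyclic subgroups and on subgroups isomorphic to $\Z/2*\Z/2$.

\begin{notn}
If $\alpha$ vanishes on $K\subseteq G$ and $w\in\Phi(K)$, let $w_K\in\widetilde G$ be the image of $w$ under a splitting over $K$. Two splittings differ by a character, so $w_K$ is well defined. It does not change if we enlarge $K$ to a subgroup on which $\alpha$ still vanishes.
\end{notn}

\begin{prop}\label{prop:lifts}
Let each of $K,K'\subseteq G$ be procyclic or a Klein bottle group, and let $w\in\Phi(K)\cap\Phi(K')$. Then $w_K=w_{K'}$.
\end{prop}

\begin{proof}
We may assume that $w\neq1$, and that each of $K,K'$ which is procyclic is generated by a square root of $w$. If $\theta(w)\neq1$, then both are procyclic, and $w$ is central in $\gen{K,K'}$. This group is procyclic by Lemma \ref{lem:centre}, and the claim follows. Otherwise $K$ and $K'$ lie in a finitely generated subgroup $H$ with $\theta(H)\subseteq\{\pm1\}$. We argue by induction on the rank of $H$. Case $(1)$ is clear and case $(2)$ does not occur.

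Consider case $(3)$. A Klein bottle group has non-trivial centre, so it lies in a conjugate of a factor. If $w$ lies in a conjugate of a factor, then $K$ and $K'$ lie in the same one, and induction applies. If not, then $K$ and $K'$ are procyclic and generate a procyclic group.

Consider case $(4)$, with projection $\pi\colon H\to H_0$. The Hochschild--Serre spectral sequence gives an exact sequence
\[
H^2(H_0,\F_2)\to H^2(H,\F_2)\to\mathrm{Hom}(H_0,H^1(T,\F_2)).
\]
For $1\neq h\in H_0$ the group $T\rtimes\gen h$ is $\Z_2^2$, a Klein bottle group or $\Z/2*\Z/2$, so $\alpha$ vanishes on it. By naturality $\alpha|_H$ maps to zero on the right. Hence $\alpha|_H=\pi^*(\alpha|_{H_0})$.

Suppose that $K=\gen{t,t'}$ is a Klein bottle group. If $\pi(t^2)\neq1$, then $\pi(K)$ is procyclic or a Klein bottle group by Lemma \ref{lem:centre}. If $\pi(t^2)=1$, then $\pi(K)$ is procyclic or $\Z/2*\Z/2$ by Theorem \ref{thm:etc}. So $\alpha$ always vanishes on $\pi(K)$, and likewise on $\pi(K')$. Pulling back splittings, we are reduced to showing $\pi(w)_{\pi(K)}=\pi(w)_{\pi(K')}$. A group $\Z/2*\Z/2$ may be replaced by its procyclic subgroup of index two, which has the same Frattini subgroup. The induction hypothesis for $H_0$ now applies.
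\end{proof}

\section{Quadratic algebras and formality}\label{sec:quad}

By a \emph{local algebra} we mean a profinite local $\F_p$-algebra $S$ with residue field $\F_p$. Let $H^*(S)$ be the cohomology of the cobar complex of the dual coalgebra. For $S=\F_p[[G]]$ this complex is the algebra of normalised cochains of $G$. The next lemma is standard.

\begin{lemma}\label{lem:iso}
A homomorphism of local algebras $S\to S'$ which is bijective on $H^1$ and injective on $H^2$ is an isomorphism.
\end{lemma}

\begin{proof}
It is surjective, since it is so on cotangent spaces. If its kernel $J$ is non-zero, then $J$ contains a closed ideal $J'$ of $S$ with $J/J'\cong\F_p$. The class of the extension $S/J'\to S'$ dies in $H^2(S)$, so the extension splits. The two resulting homomorphisms $S\to S/J'$ differ by an element of $H^1(S)$ which is non-zero on $J$. This element does not come from $H^1(S')$, a contradiction.
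\end{proof}

\begin{notn}
For a profinite $\F_p$-vector space $M$ and a closed subspace $N\subseteq M\hotimes M$ put
\[
Q(M,N)=\Big(\prod_{n\ge0}M^{\hotimes n}\Big)\Big/(N),\qquad A(M,N)=\Big(\bigoplus_{n\ge0}(M^\vee)^{\otimes n}\Big)\Big/(N^\perp),
\]
where $(N)$ is the closed ideal generated by $N$. The degree $n$ part of $Q(M,N)$ is dual to
\[
K_n=\bigcap_{i+j=n-2}(M^\vee)^{\otimes i}\otimes N^\perp\otimes(M^\vee)^{\otimes j}.
\]
The algebras $H^*(Q(M,N))$ and $A(M,N)$ agree in degrees at most two. If $A(M,N)$ is Koszul, then the natural map from the cobar complex of $\bigoplus K_n$ to $A(M,N)$ is a quasi-isomorphism of differential graded algebras. See \cite{PV} for these facts.

Let $H_1=G/\Phi(G)$, and write $\bar g$ for the class of $g$. Let $H_2\subseteq H_1\hotimes H_1$ be the dual of $H^2(G,\F_p)$, embedded by the dual of the cup product. Then $H^*(G,\F_p)=A(H_1,H_2)$, and its \emph{completed quadratic dual} is $Q(H_1,H_2)$.
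\end{notn}

The following is a variant of results in \cite[\S6]{Po} and \cite[Theorem 1.1]{PQ2}.

\begin{prop}\label{prop:formal}
If $F$ is formal, then $\F_p[[G]]\cong Q(H_1,H_2)$. Conversely, if $\F_p[[G]]$ is a retract of some $Q(M,N)$ with $A(M,N)$ Koszul, then $F$ is formal.
\end{prop}

\begin{proof}
Write $A=H^*(G,\F_p)$. If $F$ is formal, there is an $A_\infty$-morphism $A\to C^*(G,\F_p)$ inducing the identity. Restrict its $n$th component to $K_n\subseteq(A^1)^{\otimes n}$, on which all terms involving the product of $A$ vanish. After normalising signs we obtain a linear map $\tau\colon\bigoplus_{n\ge1}K_n\to C^1(G,\F_p)$ with $d\tau+\tau\cup\tau=0$ which is the inclusion on $K_1=A^1$. This equation says that $g\mapsto1+\tau(-)(g)$ is a homomorphism from $G$ to the units of $Q(H_1,H_2)$. The induced map $\F_p[[G]]\to Q(H_1,H_2)$ is the identity on $H^1$, hence also on $H^2$. It is an isomorphism by Lemma \ref{lem:iso}.

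In the other direction, $A$ is a retract of $A(M,N)$. So its bigraded Tor groups are direct summands of those of $A(M,N)$, and $A$ is Koszul. The retraction $A(M,N)\to A$ induces the first map in
\[
Q(H_1,H_2)\to Q(M,N)\to\F_p[[G]].
\]
The composite is the identity on $H^1$, so it is again an isomorphism. Therefore the normalised cochains of $G$ map quasi-isomorphically to $A$.
\end{proof}

\begin{prop}\label{prop:ra}
Let $W$ be as in Definition \ref{def:ra}. Let $M=\F_p[[X]]/\F_p[*]$, and let $N$ be the closed span of the tensors
\[
[x]\otimes[y]-[y]\otimes[x]\ \text{ for }(x,y)\in E^+,\qquad[x]\otimes[x]+[y]\otimes[y]\ \text{ for }(x,y)\in E^-.
\]
Then $\F_p[[W]]\cong Q(M,N)$, and $A(M,N)$ is Koszul.
\end{prop}

\begin{proof}
The Magnus isomorphism $x\mapsto1+[x]$ turns $xy-yx$ into the first tensor. For $p=2$ it turns $x^2-y^2$ into the second. This proves the first claim.

The algebra $A(M,N)$ is the filtered colimit of the algebras attached to finite quotients of $X$ and the images of $E^\pm$. Tor commutes with filtered colimits, so we may assume that $X$ is finite. Then $A(M,N)$ is a connected sum of algebras of three kinds. The set $X^+$ contributes an exterior algebra modulo quadratic monomials. Now consider the equivalence relation on $X^-\cup\{*\}$ generated by $E^-$. Each point of $X^-$ equivalent to $*$ contributes $\F_2[e]$. Each other class, say of size $k$, contributes the quotient of $\F_2[e_1,\dots,e_k]/(e_ie_j\mid i\neq j)$ by the non-zero-divisor $e_1^2+\dots+e_k^2$.

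Polynomial and exterior algebras modulo quadratic monomials are Koszul. Koszulity is preserved by dividing by a central quadratic non-zero-divisor and by connected sums. See \cite[Chapters 2--4]{PP} for these facts.
\end{proof}

\section{The Euler cocycle and the detection of cohomology}\label{sec:euler}

In this section and the next we fix an isomorphism between $R=\F_p[[G]]$ and $Q(H_1,H_2)$. Thus $R=\prod_nR_n$ is graded. Its augmentation ideal is $I=R_{\ge1}$, and the closure of $I^2$ is $R_{\ge2}$. We view elements of $R$ as $\F_p$-valued measures on $G$, and write $\int f\,d\mu$ for the pairing with continuous functions. The group $G$ acts on $R$ by $g\cdot\mu=g\mu g^{-1}$.

\begin{defn}
Let $\delta$ and $\delta_2$ be the operators which multiply $R_n$ by $n$ and by $\binom n2$, respectively. For $g\in G$ put
\[
c(g)=\delta(g)g^{-1},\qquad c_2(g)=\delta_2(g)g^{-1}.
\]
We call $c$ the \emph{Euler cocycle}.
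\end{defn}

The operator $\delta$ is a derivation, and $\delta_2(uv)=\delta_2(u)v+\delta(u)\delta(v)+u\delta_2(v)$. Hence
\begin{align}
c(gh)&=c(g)+g\cdot c(h),\label{eq:c}\\
c_2(gh)&=c_2(g)+c(g)\,(g\cdot c(h))+g\cdot c_2(h).\label{eq:c2}
\end{align}
Modulo $R_{\ge2}$ we have $c(g)\equiv g-1$ and $c_2(g)\equiv0$. So for every character $\chi\in H^1(G,\F_p)$,
\begin{equation}\label{eq:moments}
\int1\,dc(g)=0,\qquad\int\chi\,dc(g)=\chi(g),\qquad\int\chi\,dc_2(g)=0.
\end{equation}

\begin{notn}
A function $f\colon G\times G\to\F_p$ is \emph{invariant} if it is unchanged under simultaneous conjugation. For such an $f$ put $f^T(x,y)=f(y,x)$ and
\[
\Psi(f)(g,h)=\int f\,d\big(c(g)\otimes g\cdot c(h)\big).
\]
\end{notn}

If $f$ factors through $P\times P$ for a finite quotient $P$ of $G$, it defines a $G$-invariant pairing on $\F_p[P]$. The cochain $\Psi(f)$ is the cup square of the image of $c$ with respect to this pairing. So it is a $2$-cocycle, and graded commutativity gives
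\begin{equation}\label{eq:anti}
[\Psi(f^T)]=-[\Psi(f)]\quad\text{in }H^2(G,\F_p).
\end{equation}

\begin{lemma}\label{lem:reproduce}
For every invariant $2$-cocycle $a$ we have $[\Psi(a)]=[a]$.
\end{lemma}

\begin{proof}
Since $H^2$ is spanned by cup products, we can write $a=\sum_i\chi_i\cup\chi_i'+du$ with characters $\chi_i,\chi'_i$ and a function $u$ on $G$. By \eqref{eq:moments} we have $\Psi(\chi_i\cup\chi_i')=\chi_i\cup\chi_i'$.

The function $du(x,y)=u(x)+u(y)-u(xy)$ is invariant. So for each $g$ the function $x\mapsto u(gxg^{-1})-u(x)$ is a character, and therefore
\[
\int u\,d(g\cdot c_2(h))=\int u\,dc_2(h).
\]
Denote this number by $v(h)$. The measures $c(g)$ and $g\cdot c(h)$ have total mass zero, so only the term $-u(xy)$ contributes to $\Psi(du)$. By \eqref{eq:c2} we get
\[
\Psi(du)(g,h)=-\int u\,d\big(c(g)\,(g\cdot c(h))\big)=v(g)+v(h)-v(gh),
\]
which is a coboundary.
\end{proof}

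\begin{thm}\label{thm:tech}
If $\alpha\in H^2(G,\F_p)$ vanishes on all test subgroups, then $\alpha=0$.
\end{thm}

\begin{proof}
Let $\widetilde G\to G$ be the central extension with class $\alpha$, and let $\zeta$ be the standard generator of its kernel. Two commuting elements of $G$ generate a procyclic group or $\Z_p^2$, so their lifts commute. This means that $\gen\zeta$ acts freely on the profinite space of conjugacy classes of $\widetilde G$. A free action of a finite group on a profinite space has an open and closed fundamental domain. Hence there is a continuous section $s\colon G\to\widetilde G$ which commutes with conjugation.

Define $a$ by $s(x)s(y)=\zeta^{a(x,y)}s(xy)$. It is an invariant cocycle representing $\alpha$. Conjugating this equation by $x^{-1}$ gives $s(y)s(x)=\zeta^{a(x,y)}s(yx)$, so $a^T=a$. By Lemma \ref{lem:reproduce} and \eqref{eq:anti} we get $\alpha=-\alpha$. This proves the theorem for odd $p$.

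Now let $p=2$. Call $(x,y)$ a \emph{swapped pair} if some $\gamma\in G$ conjugates $(x,y)$ to $(y,x)$. We claim that on swapped pairs $a(x,y)$ depends only on $w=xy$. We have
\[
s(x)s(y)=\tilde x\tilde\gamma\tilde x\tilde\gamma^{-1}
\]
for arbitrary lifts $\tilde x$ and $\tilde\gamma$. Since $\gamma^2$ is central in $\gen{x,\gamma}$, Lemma \ref{lem:centre} leaves three possibilities.
\begin{enumerate}
\item[$(1)$] We have $\gamma^2=1$. Then $\tilde\gamma^2=1$ and $s(x)s(y)=(\tilde x\tilde\gamma)^2$. Put $K=\gen{x\gamma}$.
\item[$(2)$] The elements $x$ and $\gamma$ commute. Then $s(x)s(y)=\tilde x^2$. Put $K=\gen x$.
\item[$(3)$] The group $K=\gen{x,\gamma}$ is a Klein bottle group.
\end{enumerate}
In each case $w\in\Phi(K)$ and $s(x)s(y)=w_K$. So the claim follows from Proposition \ref{prop:lifts}.

The swapped pairs form a compact set. Hence $xy\mapsto a(x,y)$ is a continuous function on a closed set of conjugacy classes of $G$. Extend it to a continuous class function $f$ on $G$. Then $a'=a+df$ is a symmetric invariant cocycle representing $\alpha$. It vanishes on swapped pairs, because $f(x)=f(y)$ for such pairs.

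Regard $a'$ as a function on the profinite space of conjugacy classes of pairs. Transposition acts freely on its support. If $\beta$ is the characteristic function of an open and closed fundamental domain in the support, then $a'=\beta+\beta^T$. Therefore
\[
\alpha=[\Psi(a')]=[\Psi(\beta)]+[\Psi(\beta^T)]=0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:span}
The space $H_2$ contains $\bar g\otimes\bar h-\bar h\otimes\bar g$ whenever $gh=hg$. For $p=2$ it contains $\bar g\otimes\bar g+\bar h\otimes\bar h$ whenever $g^2=h^2$. It is the closed span of the following tensors:
\begin{enumerate}
\item[$(i)$] $\bar z\otimes\bar b-\bar b\otimes\bar z$, where $\gen{z,b}\cong\Z_p^2$ and $\bar z,\bar b$ are linearly independent,
\item[$(ii)$] $\bar s\otimes\bar s$, where $s$ is an involution,
\item[$(iii)$] $\bar t\otimes\bar t+\bar t'\otimes\bar t'$, where $\gen{t,t'}$ is a Klein bottle group and $\bar t\neq\bar t'$.
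\end{enumerate}
\end{cor}

\begin{proof}
Each of the three kinds of test group has one-dimensional second homology, and the displayed tensors describe its cup product. The first two assertions follow by functoriality. The last one is dual to Theorem \ref{thm:tech}, as the omitted tensors are zero.
\end{proof}

\section{The support of the Euler cocycle on test subgroups}\label{sec:local}

\begin{notn}\label{notn:m}
Let $X$ be the profinite space underlying $H_1$, with base point $0$. Let $X^+$ and $X^-$ be the images of the even and of the odd elements. Put $M=\F_p[[X]]/\F_p[0]$, and let $e\colon M\to H_1$ be the linear map with $e([x])=x$. By \eqref{eq:c}, the image of $c(g)$ in $M$ is additive in $g$. It therefore defines a linear map
\[
m\colon H_1\to M,
\]
and $e\circ m=\id$ by \eqref{eq:moments}. We say that an element of $M$ is \emph{supported on} a closed set $T\subseteq G$ if it lies in the closed span of the $[\bar x]$ with $x\in T$.
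\end{notn}

\begin{lemma}\label{lem:support}
Let $D\subseteq G$ be a subgroup and let $L$ be a normal subgroup of $D$. Suppose that the image of $\mu\in R$ in the $L$-coinvariants is fixed by $D$. Then the image of $\mu$ in $M$ is supported on
\[
T(L,D)=\{x\in G\mid D=L\,(D\cap Z(x))\}.
\]
In particular, if $\gen g$ is normal in $D$, then $m(\bar g)$ is supported on $T(\gen g,D)$.
\end{lemma}

\begin{proof}
Let $f$ be a class function on $G$ vanishing on $T(L,D)$. It suffices to show that $\int f\,d\mu=0$. For a finite quotient $P$ of $G$, let $T_P\subseteq P$ consist of the elements whose orbits under conjugation by $D$ and by $L$ coincide. Then $T(L,D)=\varprojlim T_P$. By compactness there is a $P$ such that $f$ factors through $P$ and vanishes on $T_P$.

Both $f$ and the image of $\mu$ are $D$-invariant functions on the set of $L$-orbits in $P$. The fixed points of $D$ contribute nothing to the integral, since $f$ vanishes there. The other $D$-orbits contribute nothing, since their sizes are divisible by $p$.

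For the last assertion let $h\in D$, and write $hgh^{-1}=g^k$ with $k\equiv1\bmod p$. By \eqref{eq:c} we have $c(g^k)=c(h)+h\cdot c(g)-g^k\cdot c(h)$. In the $\gen g$-coinvariants this reads $c(g)=h\cdot c(g)$.
\end{proof}

\begin{lemma}\label{lem:invol}
For every involution $s$ we have $m(\bar s)=[\bar s]$.
\end{lemma}

\begin{proof}
We have $0=c(s^2)=c(s)+s\cdot c(s)$. By Lemma \ref{lem:support} with $L=1$ and $D=\gen s$, the element $m(\bar s)$ is supported on $Z(s)=\{1,s\}$. Now use $e(m(\bar s))=\bar s\neq0$.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $B\cong\Z_p^2$ be a subgroup with two-dimensional image in $H_1$. Then there are a basis $z,b$ of $B$ and closed sets $T,T'\subseteq U$ such that $m(\bar z)$ is supported on $T$, $m(\bar b)$ is supported on $T'$, and every element of $T$ commutes with every element of $T'$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:centre} and \ref{lem:odd}, the centraliser of every primitive element of $B$ lies in $U$. By Proposition \ref{prop:centraliser} we can choose a basis $z,b$ such that every primitive element outside $\gen z$ has centraliser $Z(B)$. Put $T=T(\gen z,Z(z))$ and $T'=T(\gen b,B)$. The claims about supports follow from Lemma \ref{lem:support}.

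An element $x\in T$ commutes with $bz^\lambda$ for some $\lambda\in\Z_p$, so it lies in $Z(B)$. It thus commutes with $z$, and hence with all of $Z(z)$ by the definition of $T$. An element $y\in T'$ commutes with some $zb^\lambda$. Whether or not $\lambda=0$, this implies $y\in Z(z)$.
\end{proof}

\begin{lemma}\label{lem:klein}
Let $K=\gen{t,t'}$ be a Klein bottle group with $\bar t\neq\bar t'$, and put $a=t't^{-1}$. Then $m(\bar a)=[\bar t]+[\bar t']$, and $m(\bar t)$ is either $[\bar t]$ or $[\bar t']+[\bar a]$.
\end{lemma}

\begin{proof}
We have $tat^{-1}=a^{-1}$, and $t,t'$ are odd. Let $D$ be the normaliser of $\gen a$ in $G$. An element $x\in T(\gen a,D)$ commutes with some $t_1=a^\lambda t$, so $x\in\gen{t_1}$ by Lemma \ref{lem:odd}. Hence $m(\bar a)$ is a combination of $[\bar t]$ and $[\bar t']$, and applying $e$ gives the first claim. In particular some such $x$ has $\bar x\neq0$, and so generates $\gen{t_1}$. Then $Z(x)=\gen{t_1}$ and $D=\gen a\gen{t_1}=K$. We conclude that
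\begin{equation}\label{eq:Za}
Z(a)\subseteq K.
\end{equation}

Let $L=\gen{t^2}$, which is central in $K$. For a finite quotient $P$ of $G$ let $Y$ be the set of $L$-orbits in $P$ under conjugation. Let $\mu,\mu'\in\F_2[Y]$ be the images of $c(t),c(t')$. Since $t^2=t'^2$, we have
\[
(1+t)\mu=(1+t')\mu'.
\]
This element is fixed by $t$ and by $t'$, so it is constant on each $K$-orbit $O\subseteq Y$. If $t$ has no fixed point in $O$, the mass of $\mu$ on $O$ is this constant times $|O|/2$. So the mass is zero unless $t$ has a fixed point in $O$ or $|O|=2$. In either event one of $t,t',a$ has a fixed point in $O$. By compactness, as in Lemma \ref{lem:support}, the element $m(\bar t)$ is supported on the set of those $x\in G$ which commute with an element of $tL\cup t'L\cup aL$.

We show that every such $x$ lies in $K$. For $tL$ and $t'L$ this is Lemma \ref{lem:odd}. Suppose that $x$ commutes with $b=at^{2\lambda}$. If $\lambda=0$, we use \eqref{eq:Za}. Otherwise $b$ and $tbt^{-1}=a^{-1}t^{2\lambda}$ are linearly independent in $\gen{a,t^2}\cong\Z_2^2$. As $\bar b=\bar a\neq0$, the element $x$ is even by Lemma \ref{lem:odd}. By Proposition \ref{prop:centraliser} one of $x$ and $txt^{-1}$ commutes with $a$, and again $x\in K$ by \eqref{eq:Za}.

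Thus $m(\bar t)$ is a combination of $[\bar t]$, $[\bar t']$ and $[\bar a]$. Exactly the two stated combinations are mapped to $\bar t$ by $e$.
\end{proof}

A linear correction removes the second alternative in Lemma \ref{lem:klein}.

\begin{prop}\label{prop:sigma}
There is a linear map $\sigma\colon H_1\to M$ with $e\circ\sigma=\id$ which agrees with $m$ on the groups in Lemmas \ref{lem:invol} and \ref{lem:torus}, and satisfies $\sigma(\bar t)=[\bar t]$ and $\sigma(\bar t')=[\bar t']$ for the groups in Lemma \ref{lem:klein}.
\end{prop}

\begin{proof}
For odd $p$ take $\sigma=m$. For $p=2$ write $m=m^++m^-$ according to the partition $X=X^+\sqcup X^-$. Put $q^\pm=e\circ m^\pm$ and
\[
\sigma=m^+\circ q^++m^-\circ q^-.
\]
As $q^++q^-=\id$, these two maps commute, and $e\circ\sigma=(q^+)^2+(q^-)^2=\id$. On the class of an involution $m^+$ vanishes, and on a group as in Lemma \ref{lem:torus} the map $m^-$ vanishes. In both cases $\sigma=m$. In the first alternative of Lemma \ref{lem:klein} the map $m^+$ vanishes on $\bar t$ and $\bar t'$, so again $\sigma=m$ there.

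In the second alternative $m(\bar t)=[\bar t']+[\bar a]$ and $m(\bar t')=[\bar t]+[\bar a]$. So $q^+(\bar t)=\bar a$ and $q^-(\bar t)=\bar t'$, and we get $\sigma(\bar t)=m^+(\bar a)+m^-(\bar t')=[\bar t]$. The same computation applies to $\bar t'$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:detect}]
Propositions \ref{prop:formal} and \ref{prop:ra} give $(i)\Rightarrow(ii)$ and $(iii)\Rightarrow(i)$. In particular Theorem \ref{thm:detect} follows from Theorem \ref{thm:tech}.

Assume $(ii)$, and let $X=X^+\sqcup X^-$ be as in Notation \ref{notn:m}. Let $E^+$ be the image of the set of commuting pairs in $U$. Let $E^-$ be the image of the set of pairs $(g,h)$ such that $g^2=h^2$, the element $g$ is odd, and $h$ is odd or trivial. Both sets are compact. Let $W$ be the associated right-angled group, so that $\F_p[[W]]\cong Q(M,N)$ by Proposition \ref{prop:ra}.

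By Corollary \ref{cor:span} we have $(e\otimes e)(N)\subseteq H_2$. By Lemmas \ref{lem:invol} and \ref{lem:torus} and Proposition \ref{prop:sigma}, the map $\sigma\otimes\sigma$ sends each generator listed in Corollary \ref{cor:span} into $N$. Here we use that a change of basis of $\Z_p^2$ only rescales the corresponding generator. Hence $(\sigma\otimes\sigma)(H_2)\subseteq N$, and $\sigma$ and $e$ induce homomorphisms
\[
Q(H_1,H_2)\to Q(M,N)\to Q(H_1,H_2)
\]
whose composite is the identity. This proves $(iii)$. The last assertion of Theorem \ref{thm:main} follows by taking cohomology.
\end{proof}

To pass to valuations we use the theorem of Engler--Koenigsmann \cite{EK} for odd $p$ and of Engler--Nogueira \cite{EN} for $p=2$, in the following form. If a subgroup $H\subseteq G$ is a semidirect product $\Z_p\rtimes\Z_p$, then its fixed field has a tame $p$-henselian valuation. We also recall from \cite{Be} that for $p=2$ the images of the involutions in $H_1=\mathrm{Hom}(F^\times,\pm1)$ are exactly the sign characters of the orderings. They form a closed subset, homeomorphic to the space of orderings $\Spr(F)$.

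\begin{proof}[Proof of Theorem \ref{thm:hasse}]
Let $\alpha$ be a class as in $(i)$. It vanishes on all subgroups of order two. Let $H$ be any other test subgroup, and let $v$ be a tame $p$-henselian valuation of its fixed field. The inertia group $J\subseteq H$ is non-trivial and has a complement. So $H/J$ is trivial or $\Z_p$, and $H^2(H/J,\F_p)=0$. Since $\alpha$ is unramified at $v|_F$, its restriction to $H$ is inflated from $H/J$, and hence is zero. By Theorem \ref{thm:detect} we get $\alpha=0$.

For $(ii)$ let $f\colon\Spr(F)\to\F_2$ be continuous. Extend it to a continuous function on $X$ with $f(0)=0$. Then $g\mapsto\int f\,dm(\bar g)$ is a character of $G$, that is, a square class of $F$. It agrees with $f$ on $\Spr(F)$ by Lemma \ref{lem:invol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $G$ is real projective, then $F$ is formal by \cite{PQ}. For the converse we first note that $(b)$ and $(c)$ imply $(a)$. Let $E$ be the fixed field of a subgroup isomorphic to $\Z_p^2$. Then $E$ has a tame valuation, whose restriction to $F$ is tame. This excludes $(b)$. By Lemma \ref{lem:centre} the field $E$ contains all $p$-power roots of unity. In case $(c)$ it would then have cohomological $p$-dimension at most one \cite[Chapter II]{Se}, although $H^2(\Z_p^2,\F_p)\neq0$.

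Now let $F$ be formal and assume $(a)$ or $(d)$. Under $(a)$ the only test subgroups are those of order two, since the Klein bottle group contains $\Z_2^2$. If $F$ has no ordering, then in case $(a)$ we get $H^2(G,\F_p)=0$, so $G$ is free. In case $(d)$ the group $G$ is then trivial. So we may assume that $p=2$ and that $F$ has an ordering. Restriction to involutions gives maps
\[
r_n\colon H^n(G,\F_2)\to C(\Spr(F),\F_2)
\]
compatible with products. The class $\varepsilon$ of $-1$ has kernel $U$ and satisfies $r_1(\varepsilon)=1$. By Theorem \ref{thm:hasse} the map $r_1$ is surjective.

The map $r_2$ is injective. In case $(a)$ this is Theorem \ref{thm:detect}. In case $(d)$ we use the theorem of Elman and Lam \cite{EL} that, over a Pythagorean field with the strong approximation property, every quaternion algebra has the form $(-1,u)$. So $H^2(G,\F_2)=\varepsilon\cup H^1(G,\F_2)$. If $(-1,u)$ splits at all orderings, then $u$ is totally positive and hence a square.

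It follows that in the exact sequence
\[
H^1(G)\xrightarrow{\varepsilon\cup}H^2(G)\to H^2(U)\to H^2(G)\xrightarrow{\varepsilon\cup}H^3(G)
\]
with coefficients in $\F_2$, the first map is surjective and the last is injective. Hence $H^2(U,\F_2)=0$, and $U$ is a free subgroup of index two. The involutions of $G$ are self-centralising by Lemma \ref{lem:odd}. By Haran's criterion \cite[Proposition 2.2]{Ha}, these two properties imply that $G$ is real projective.
\end{proof}

\end{document}
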